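\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\N}{\mathbb N}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[The power law for rank-based attachment]{A short proof of the power law for rank-based attachment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In rank-based attachment, a new vertex links to the vertex of rank $j$ with probability proportional to $j^{-\alpha}$, where $0<\alpha<1$. A theorem of Janssen and Pra{\l}at gives the asymptotic number of vertices of each degree $k\le K=(n/\log^4n)^{\alpha/(4\alpha+2)}$ when the ranking is by degree; these numbers follow a power law with exponent $1+1/\alpha$. We give a short proof which treats all degrees at once, using convexity and Markov's inequality. It needs no differential equations, no stopping times and no induction on the degree, and it works for all $k\le K^2$. We also give short proofs of the power law for ranking by age, by random labels, and by random initial rank.
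\end{abstract}

\maketitle

\section{Introduction}

The best known mechanism that produces a power law degree distribution is the \emph{preferential attachment} of Barab\'asi and Albert~\cite{BA}, in which a vertex attracts links in proportion to its degree. The resulting exponent is~3, as proved in~\cite{BRST}. Fortunato, Flammini and Menczer~\cite{FFM} proposed a mechanism in which only the order of the vertices matters: the vertex of rank $j$ attracts links in proportion to $j^{-\alpha}$. Their simulations and heuristics pointed to the exponent $1+1/\alpha$ for several ways of ranking.

The mathematical study of this model is due to Janssen and Pra{\l}at~\cite{JP}, who also considered a version with a fixed number of vertices~\cite{JP2}. Their main theorem, Theorem~3.2 of~\cite{JP}, concerns ranking by degree. (Our numbering and comments refer to the arXiv version of that paper.) This is the one scheme in which the links feed back into the ranking. The theorem says that, when each new vertex brings one edge, there are $(1+o(1))c_kn$ vertices of degree $k$ for every $k\le K=(n/\log^4n)^{\alpha/(4\alpha+2)}$, where $c_k$ is of order $k^{-1-1/\alpha}$.

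In~\cite{JP}, the constants $c_k$ are obtained from a system of differential equations. The number of vertices of degree one is controlled by cutting its trajectory into excursions and applying the Azuma--Hoeffding inequality to stopped processes. For higher degrees there is a sketch, in which the argument is repeated for one degree after another while the errors add up. We know of no other proof. Haslegrave and Jordan~\cite{HJ} carry out a degree-by-degree argument of this kind, for fixed $k$, in a related model.

In this paper, we replace all of these repetitions by one inequality. Let $X_k$ be the deviation of the number of vertices of degree more than $k$ from its predicted value. Up to a small error, one step of the process replaces $X_k$ on average by
\[
(1-a_k)X_k+a_{k-1}X_{k-1},\qquad\text{where }0\le a_0\le a_1\le\dots\le1.
\]
The $a_k$ increase simply because $j^{-\alpha}$ decreases. The displayed expression is therefore a convex combination of $X_k$, $X_{k-1}$ and $0$. If we apply Jensen's inequality to each term of $\sum_k e^{\lambda X_k}$, then the $a_k$ cancel in a telescoping sum, and Markov's inequality bounds every $X_k$. No error is handed from one degree to the next, and the range of the theorem grows from $K$ to $K^2$. The complete proof is in Section~\ref{sec:degree}.

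The other power laws of~\cite{JP} concern the number of vertices of degree at least $k$. We treat them in Sections~\ref{sec:age} and~\ref{sec:random}, independently of Section~\ref{sec:degree}. We recover them with the error terms of~\cite{JP}, apart from two differences noted after Theorems~\ref{thm:age} and~\ref{thm:initial}. The schemes for which~\cite{JP} claims no power law (inverse age, and initial ranks biased towards the top) are not discussed here.

\section{Definitions}

The model has two fixed parameters, the initial degree $d\in\N$ and the attachment strength $\alpha\in(0,1)$. For $x\ge0$, let
\[
g(x)=\int_0^x\lceil z\rceil^{-\alpha}\,dz,\qquad
h(x)=\int_0^x z^{-\alpha}\,dz=\frac{x^{1-\alpha}}{1-\alpha}.
\]
Thus $g(t)=\sum_{j=1}^tj^{-\alpha}$ for $t\in\N$. Integrating $0\le z^{-\alpha}-\lceil z\rceil^{-\alpha}\le\alpha z^{-\alpha-1}$ gives
\begin{equation}\label{eq:gh}
0\le\big(h(y)-h(x)\big)-\big(g(y)-g(x)\big)\le x^{-\alpha}-y^{-\alpha}\qquad(0<x\le y).
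\end{equation}
In particular, $g(t)=h(t)+O(1)$.

The graph $G_t$ has vertices $v_1,\dots,v_t$, whose ranks $r(v_i,t)$ form a permutation of $[t]=\{1,\dots,t\}$. In $G_1$ there are $d$ loops, each counted once in the degree. To form $G_{t+1}$, we add $v_{t+1}$ and join it to $d$ independently chosen vertices of $G_t$, each choice being the vertex of rank $j$ with probability $j^{-\alpha}/g(t)$. Then the ranks are updated by one of the following schemes.
\begin{itemize}
\item \textbf{Ranking by degree}: Vertices are listed by decreasing degree, and older vertices go first in a tie.
\item \textbf{Ranking by age}: The rank of $v_i$ is always $i$.
\item \textbf{Ranking by random labeling}: The vertices $v_i$ carry independent uniform labels $\ell_i\in(0,1)$, and are listed by increasing label.
\item \textbf{Randomly chosen initial rank}: The vertex $v_t$ is inserted into the list at position $R_t$. The $R_t$ are independent, and $\Prob(R_t\le j)=(j/t)^s$ for $j\in[t]$, where $s>0$ is fixed.
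\end{itemize}

As in~\cite{JP}, an event holds \emph{with extreme probability} (\emph{wep}) if it fails with probability $\exp(-\Omega(\log^2n))$. All our failure probabilities are at most $n^{O(1)}e^{-\log^2n}$, a form preserved by union bounds over polynomially many events. Some statements involve a fixed $\delta>0$, which may affect the exponent $O(1)$. They fail with probability at most $e^{-(\log^2n)/2}$ for $n\ge n_0(\delta)$, so they still hold \emph{wep} if $\delta\to0$ slowly enough. Unless we say otherwise, implied constants depend only on $\alpha$, $d$ and $s$.

\section{Ranking by degree}\label{sec:degree}

Here $d=1$, as in the theorem of Janssen and Pra{\l}at. Let $Y_k(t)$ count the vertices of $G_t$ of degree $k$, and let $N_k(t)$ count those of degree more than $k$. Thus $N_0(t)=t$ and $Y_k=N_{k-1}-N_k$. The vertices of degree $k$ occupy the ranks in $(N_k,N_{k-1}]$. So for $k\ge1$, given $G_t$, the next step increases $N_k$ by one with probability
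\begin{equation}\label{eq:p}
p_k=\frac{g(N_{k-1}(t))-g(N_k(t))}{g(t)},
\end{equation}
and otherwise leaves it unchanged.

Putting $h$ for $g$, $C_kt$ for $N_k(t)$ and $C_k$ for $p_k$ in~\eqref{eq:p} leads to the recurrence of~\cite{JP},
\begin{equation}\label{eq:C}
C_k=C_{k-1}^{1-\alpha}-C_k^{1-\alpha}\qquad(k\ge1).
\end{equation}
Equivalently, $C_{k-1}=\psi(C_k)$, where $\psi(y)=y(1+y^\alpha)^{1/(1-\alpha)}$ is an increasing bijection of $[0,\infty)$. For $x>0$, let $C_k(x)$ be the positive solution of~\eqref{eq:C} with $C_0(x)=x$. From now on, $C_k$ means $C_k(1)$, and $c_k=C_{k-1}-C_k>0$.

\begin{lemma}\label{lem:C}
The solutions of~\eqref{eq:C} have the following properties.
\begin{enumerate}
\item For each $x>0$, $C_k(x)^{-\alpha}-C_{k-1}(x)^{-\alpha}\to\frac{\alpha}{1-\alpha}$ as $k\to\infty$.
\item $C_k\sim\big(\frac{1-\alpha}{\alpha k}\big)^{1/\alpha}$ and $c_k\sim\frac{C_k}{\alpha k}$ as $k\to\infty$.
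\item $C_k(1\pm\delta)=C_k+O(\delta c_k)$ for $k\ge1$ and $0<\delta\le c_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sequence $C_k(x)$ decreases to $0$, the only fixed point of $\psi$. With $u=C_k(x)^\alpha$, the difference in (i) is $\big(1-(1+u)^{-\alpha/(1-\alpha)}\big)/u$, which tends to $\alpha/(1-\alpha)$. Summing (i) gives the first half of (ii). The second half follows from $c_k/C_k=(1+C_k^\alpha)^{1/(1-\alpha)}-1\sim C_k^\alpha/(1-\alpha)$.

Since $\psi'(y)=(1+y^\alpha)^{\alpha/(1-\alpha)}\big(1+\frac{y^\alpha}{1-\alpha}\big)$ increases, $\psi^{-1}$ is increasing and concave, and so is its $k$th iterate $C_k(\cdot)$. Hence the slope of $C_k(\cdot)$ between $1$ and $1\pm\delta$ is at most its slope between $C_1$ and $1$, which is $c_{k+1}/c_1=O(c_k)$.
\end{proof}

Recall that $K=(n/\log^4n)^{\alpha/(4\alpha+2)}$.

\begin{theorem}\label{thm:degree}
\emph{Wep}, uniformly for $1\le k\le K^2$ and $1\le t\le n$,
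\[
Y_k(t)=c_k\big(t+o(n)\big).
\]
In particular $Y_k(n)=(1+o(1))c_kn$, where $c_k\sim\frac1\alpha\big(\frac{1-\alpha}{\alpha}\big)^{1/\alpha}k^{-1-1/\alpha}$ as $k\to\infty$.
\end{theorem}

For $k\le K$ this is Theorem~3.2 of~\cite{JP}, with two evident misprints corrected (the dependence on $t$, and the sign of the exponent).

We will compare $N_k(t)$ with $C_k\theta_t$, where the deterministic clock $\theta_t$ is given by
\[
\theta_1=1,\qquad\theta_{t+1}=\theta_t+h(\theta_t)/g(t).
\]
Since $\theta_t\ge1$ and $g(t)\to\infty$, we have $\theta_{t+1}/\theta_t\to1$. Therefore
\[
\theta_{t+1}^\alpha-\theta_t^\alpha\sim\alpha\theta_t^{\alpha-1}h(\theta_t)/g(t)\sim\alpha t^{\alpha-1},
\]
and summing shows that $\theta_t\sim t$. The next lemma is the heart of the proof.

\begin{lemma}\label{lem:main}
Fix $x>0$ with $x\ne1$. Let $0<|\lambda|\le1$, where $\lambda$ has the sign of $x-1$, and put
\[
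\rho=\frac{e^\lambda-1}{\lambda},\qquad b_k(t)=\rho^{1/\alpha}C_k(x)\theta_t,\qquad X_k(t)=N_k(t)-b_k(t).
\]
Then $\E e^{\lambda X_k(t)}\le n^{O(1)}$ for all $k,t\in[n]$ and $n\ge2$. Here and in the proof, implied constants depend only on $\alpha$ and $x$.
\end{lemma}

\begin{proof}
Let $t\ge4$, so that $0<\rho<2<g(t)$. We write $N_k,b_k,X_k$ for the values at time $t$. By~\eqref{eq:C} and the definition of $\theta_t$,
\begin{equation}\label{eq:b}
b_k(t+1)-b_k=\rho\,\frac{h(b_{k-1})-h(b_k)}{g(t)}=\rho\,\frac{g(b_{k-1})-g(b_k)}{g(t)}+O(1/t).
\end{equation}
The second equality follows from~\eqref{eq:gh}, as $b_k^{-\alpha}-b_{k-1}^{-\alpha}=O(t^{-\alpha})$ by Lemma~\ref{lem:C}(i). Next, for $k\ge0$,
\begin{equation}\label{eq:a}
\rho\,\frac{g(N_k)-g(b_k)}{g(t)}=a_kX_k,\quad\text{where}\quad
a_k=\frac{\rho}{g(t)}\int_0^1\big\lceil(1-u)b_k+uN_k\big\rceil^{-\alpha}du.
\end{equation}
Both $b_k$ and $N_k$ are non-increasing in $k$, so $0\le a_0\le a_1\le\dots\le1$.

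We now use $1+(e^\lambda-1)p_k\le e^{\lambda\rho p_k}$, then \eqref{eq:p}, \eqref{eq:b} and~\eqref{eq:a}, and finally the convexity of the exponential. For $k\ge1$, this gives
\begin{align*}
\E\big(e^{\lambda X_k(t+1)}\mid G_t\big)
&\le\exp\Big(\lambda\big(X_k+\rho p_k-b_k(t+1)+b_k\big)\Big)\\
&=e^{O(1/t)}\exp\Big(\lambda\big((1-a_k)X_k+a_{k-1}X_{k-1}\big)\Big)\\
&\le e^{O(1/t)}\Big((1-a_k)e^{\lambda X_k}+a_{k-1}e^{\lambda X_{k-1}}+(a_k-a_{k-1})\Big).
\end{align*}
The sum over $k\in[n]$ telescopes. With $\Phi_t=\sum_{k=1}^ne^{\lambda X_k(t)}$, we get
\[
\E(\Phi_{t+1}\mid G_t)\le e^{O(1/t)}\big(\Phi_t+e^{\lambda X_0}+1\big).
\]
Both $\rho-1$ and $x-1$ have the sign of $\lambda$, and $\theta_t\sim t$, so $\lambda X_0\le\lambda(t-x\theta_t)\le O(1)$. Also $\Phi_t=O(n)$ for $t\le4$. Hence $\E\Phi_t\le e^{O(\log n)}\cdot O(n)$ for all $t\le n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
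Fix $0<\delta\le c_1$. For each $k$, apply Lemma~\ref{lem:main} with $(x,\lambda)=(1+\delta,\delta/k)$ and with $(x,\lambda)=(1-\delta,-\delta/k)$, and call the two comparison functions $b_k^+$ and $b_k^-$. By Markov's inequality, \emph{wep} for all $1\le k\le K^2$ and $t\in[n]$,
\[
b_k^-(t)-\frac{k\log^2n}{\delta}\le N_k(t)\le b_k^+(t)+\frac{k\log^2n}{\delta}.
\]
By Lemma~\ref{lem:C},
\[
b_k^\pm(t)=\big(1+O(\delta/k)\big)\big(C_k+O(\delta c_k)\big)\theta_t=C_k\theta_t+O(\delta c_kn).
\]
Moreover $k/(c_kn)=O(k^{2+1/\alpha}/n)=O(\log^{-4}n)$. So, for $n\ge n_0(\delta)$,
\[
N_k(t)=C_k\theta_t+O(\delta c_kn).
\]
As $\max_{t\le n}|\theta_t-t|=o(n)$, this also holds for $k=0$ if we set $c_0=1$. Subtracting consecutive estimates, and using $c_{k-1}=O(c_k)$, we obtain
\[
Y_k(t)=c_k\theta_t+O(\delta c_kn)=c_k\big(t+O(\delta n)\big).
\]
The implied constant depends only on $\alpha$, so it remains to let $\delta\to0$ slowly.
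\end{proof}

\begin{remark}
The clock deals with a point that the argument in~\cite{JP} passes over. There, $g$ is replaced by $h$ in the transition probabilities. For $k=1$ this makes an error of order $t^{\alpha-1}$ in step $t$, and these errors sum to order $n^\alpha$. When $\alpha>1/2$, that exceeds the allowance of $\sqrt n\log n$ made there. In the proof above, the same $\theta_t$ appears for every $k$, so it survives the subtraction and we only need $\theta_t\sim t$.
\end{remark}

\section{Ranking by age}\label{sec:age}

From now on $d$ is arbitrary, $L=\log n$, and $Z_{\ge k}$ is the number of vertices of degree at least $k$ in $G_n$. We use Chernoff's bound in the following form.

\begin{lemma}\label{lem:chernoff}
Let $0<\eps\le1$ and $\mu\ge0$. If a random variable $S$ satisfies $\E\exp(\lambda S-(e^\lambda-1)\mu)\le n$ for $\lambda=\pm\eps$, then \emph{wep}
\[
|S-\mu|\le\eps\mu+L^2/\eps.
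\]
This applies to any sum $S$ of independent indicators with $\E S=\mu$.
\end{lemma}

\begin{proof}
By Markov's inequality, \emph{wep} $\lambda S\le(e^\lambda-1)\mu+L^2\le(\lambda+\lambda^2)\mu+L^2$ for both values of $\lambda$. For a sum of independent indicators the expectation is at most~$1$, since $1+(e^\lambda-1)p\le\exp((e^\lambda-1)p)$.
\end{proof}

Define
\[
\tau(t)=\sum_{u=1}^{t-1}\frac{d}{g(u)},\qquad m=m(k)=n\Big(\frac{1-\alpha}{\alpha}\cdot\frac dk\Big)^{1/\alpha}.
\]
Since $1/g(u)=(1-\alpha)u^{\alpha-1}+O(u^{2\alpha-2})$, we have
\begin{equation}\label{eq:tau}
\tau(t)=O(t^\alpha),\qquad\tau(n)=\big(1+O(1/L)\big)km^\alpha.
\end{equation}
Under ranking by age, $v_j$ expects to have acquired $\mu_j(t)=j^{-\alpha}(\tau(t)-\tau(j))$ links by time $t\ge j$. The proof below also covers ranking by degree, for every $d$, because sorting the vertices can only help.

\begin{theorem}\label{thm:age}
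For ranking by age or by degree, and $k\ge\log^4n$, \emph{wep}
\[
Z_{\ge k}=\big(1+O(\log^{-1}n)\big)m+O(1).
\]
\end{theorem}

\begin{proof}
Let $d+D_j(t)$ be the degree of the vertex of rank $j$ in $G_t$, and let
\[
\Psi_t=\sum_{j=1}^te^{\lambda D_j(t)}w_j(t),\qquad w_j(t)=\exp\big(-(e^\lambda-1)\mu_j(t)\big).
\]
Perform step $t+1$, at first keeping the old order and placing $v_{t+1}$ last. The vertex of rank $j\le t$ gains a binomial number of links with mean $\mu_j(t+1)-\mu_j(t)$, so its term does not increase in conditional expectation. The new term equals~$1$.

For ranking by degree, we must then sort the degrees by exchanging pairs with $i<j$ and $D_i<D_j$. Each exchange adds $(e^{\lambda D_j}-e^{\lambda D_i})(w_i-w_j)$ to the sum. As $\mu_i\ge\mu_j$, this is at most $0$ for either sign of $\lambda$.

Thus $\E\Psi_n\le n$ in both schemes. By Lemma~\ref{lem:chernoff} with $\eps=1/L$, and by~\eqref{eq:tau}, \emph{wep} for all $j\in[n]$,
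\[
d+D_j(n)=\big(1+O(1/L)\big)k(m/j)^\alpha+O(L^3).
\]
Since $L^3\le k/L$, there is a constant $A$ such that this is at least $k$ for $j\le(1-A/L)m$, and less than $k$ for $j\ge(1+A/L)m$.
\end{proof}

For ranking by age this gives Theorem~4.2 of~\cite{JP}. The rounding term $O(1)$ is omitted there, but it is needed when $m$ is bounded.

\section{Random ranking}\label{sec:random}

In the two remaining schemes the ranks do not depend on the edges. Given all ranks, $\deg(v_i,n)-d$ is a sum of independent indicators with mean
\[
\mu(v_i)=d\sum_{t=i}^{n-1}\frac{r(v_i,t)^{-\alpha}}{g(t)},
\]
so Lemma~\ref{lem:chernoff} reduces the problem to estimating $\mu(v_i)$.

\subsection{Ranking by random labeling}

The $n!$ orderings of $\ell_1,\dots,\ell_n$ are equally likely, and they correspond bijectively to the sequences of initial ranks in $[1]\times\dots\times[n]$. The initial ranks are therefore independent and uniform (see R\'enyi~\cite{Re}). So random labeling is the same process as a randomly chosen initial rank with $s=1$, and one theorem contains both Theorems~5.2 and~5.6 of~\cite{JP}. Its proof follows that of the former.

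\begin{theorem}\label{thm:labels}
Let $\log^3n\le k\le(n/\log^5n)^\alpha$. For random labeling, and for a randomly chosen initial rank with $s=1$, \emph{wep}
\[
Z_{\ge k}=(1+o(1))\,n\Big(\frac{d(1-\alpha)}{k}\Big)^{1/\alpha}\Gamma\Big(1+\frac1\alpha\Big).
\]
\end{theorem}

\begin{proof}
We use Lemma~\ref{lem:chernoff} with $\eps=L^{-1/2}$ throughout. The claimed value of $Z_{\ge k}$ is $\Omega(L^5)$. The number of $i$ with $i\ell_i<L^3$ has mean at most $\sum_{i\le n}L^3/i$, so \emph{wep} it is $O(L^4)$ and these vertices can be ignored.

Given $\ell_i$, the variable $r(v_i,t)-1$ is binomial with parameters $t-1$ and $\ell_i$. So \emph{wep} $r(v_i,t)=(1+o(1))t\ell_i$, uniformly over the remaining vertices and $i\le t\le n$. These vertices have $i\ge L^3$, and hence $\mu(v_i)=(1+o(1))W_i$, where $W_i=d(1-\alpha)\ell_i^{-\alpha}\log(n/i)$. Thus \emph{wep} they all satisfy
\[
\deg(v_i,n)=(1+o(1))W_i+o(k).
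\]
Fix $0<\delta<1$. Up to the ignored vertices, $Z_{\ge k}$ lies between the two counts $\#\{i:W_i\ge k'\}$ with $k'=(1\pm\delta)k$. Each is a sum of independent indicators. As $k'/L\to\infty$, its mean is
\[
\sum_{i=1}^n\Big(\frac{d(1-\alpha)\log(n/i)}{k'}\Big)^{1/\alpha}
\sim n\Big(\frac{d(1-\alpha)}{k'}\Big)^{1/\alpha}\int_0^1\log^{1/\alpha}(1/y)\,dy.
\]
The integral is $\Gamma(1+1/\alpha)$. Both counts are \emph{wep} asymptotic to their means, and we let $\delta\to0$ slowly.
\end{proof}

\subsection{Randomly chosen initial rank}

Let $s>1$. We do not need to follow the rank of each vertex, because the top $2m$ positions hardly change after time $m\log n$.

\begin{theorem}\label{thm:initial}
Let $s>1$, $\log^4n\le k\le(n/\log^5n)^\alpha$, and $\eta=\log^{-\min\{1,s-1\}}n$. Then \emph{wep}
\[
Z_{\ge k}=(1+O(\eta))\,m.
\]
\end{theorem}

\begin{proof}
We have $m=\Omega(L^5)$ and $m=O(n/L^4)$, so $T=\lceil mL\rceil$ lies between $2m$ and $n$. Call $v_i$ \emph{exceptional} if $R_i\le m/L$, or if $i>T$ and $R_i\le2m$. The expected number of exceptional vertices is at most
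\[
\sum_{i\ge1}\min\Big\{1,\Big(\frac{m}{Li}\Big)^s\Big\}+\sum_{i>T}\Big(\frac{2m}{i}\Big)^s=O(m/L+mL^{1-s}).
\]
By Lemma~\ref{lem:chernoff} with $\eps=1$, \emph{wep} there are at most $A\eta m$ of them, where $A$ is any large enough constant.

After time $T$, a rank that is at most $2m$ increases only when an exceptional vertex arrives. So a vertex $v$ with $r(v,T)\le(1-2A\eta)m$ has $r(v,t)\le(1-A\eta)m$ for $T\le t\le n$. By~\eqref{eq:tau},
\[
\mu(v)\ge\frac{\tau(n)-\tau(T)}{((1-A\eta)m)^\alpha}=(1-A\eta)^{-\alpha}k+O(k/L).
\]
For the upper bound, set aside the exceptional vertices and those with $r(v,T)\le(1+A\eta)m$. Since $r(v,t)$ is non-decreasing in $t$, every other vertex has $r(v,t)>m/L$ throughout its life, and $r(v,t)>(1+A\eta)m$ whenever $t\ge T$. Hence
\[
\mu(v)\le\frac{\tau(T)}{(m/L)^\alpha}+\frac{\tau(n)}{((1+A\eta)m)^\alpha}=(1+A\eta)^{-\alpha}k+O(k/L).
\]
By Lemma~\ref{lem:chernoff} with $\eps=1/L$, \emph{wep} every vertex has degree $(1+O(1/L))\mu(v)+O(k/L)$. As $\eta\ge1/L$, for large $A$ it follows that $|Z_{\ge k}-m|\le2A\eta m+1$.
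\end{proof}

For $1<s\le2$ this contains Theorem~5.10 of~\cite{JP}. For $s>2$ it gives the same asymptotic formula, but not the smaller relative error $O(\log^{1-s}n)$ stated there.

\section{Acknowledgements}

The recurrence~\eqref{eq:C} and the limiting formulas in all four theorems are due to Janssen and Pra{\l}at~\cite{JP}. Several of our tools are borrowed. Tail counts such as $N_k$ are standard in load balancing, and are used for growing trees in~\cite{DKM}. Exponential potentials for processes that allocate by rank are familiar from the work of Peres, Talwar and Wieder~\cite{PTW}; their sum runs over bins, like $\Psi_t$, whereas $\Phi_t$ runs over degrees. The convexity step in Lemma~\ref{lem:main} is modelled on the stability theory of monotone difference schemes (see~\cite{CM}). Passing to $C_k^{-\alpha}$ in Lemma~\ref{lem:C} is the classical way to treat a slowly converging iteration~\cite[Chapter~8]{dB}.

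\end{document}
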